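\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\W{{\mathbb W}}
\def\Z{{\mathbb Z}}
\def\bV{{\mathbf V}}
\def\bF{{\mathbf F}}
\def\bu{{\mathbf u}}
\def\bx{{\mathbf x}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cM{{\mathcal M}}
\def\cV{{\mathcal V}}
\def\BW{{\mathrm{BW}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Jacobians of van der Geer--van der Vlugt curves]{The Jacobians of van der Geer--van der Vlugt curves in characteristic $2$}
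\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito, Takeuchi and Tsushima computed the Frobenius eigenvalues of van der Geer--van der Vlugt curves in characteristic $2$ from a factorization of additive polynomials. Their formula determines the Jacobian up to isogeny. We prove an integral form of it, which determines the Jacobian up to isomorphism. We also compute the Tate modules and the class group of every curve in the family. For the hyperelliptic curves $y^2+y=xR(x)$, we deduce that the unpolarized $2$-divisible group determines the curve over an algebraic closure, and that the Mordell--Weil lattice of a general curve is a Barnes--Wall lattice.
\end{abstract}

\maketitle

\section{Introduction}

Let $p=2^r$, let $q=2^n$ be a power of $p$, and let $\F$ be an algebraic closure of $\F_q$. A polynomial $R(x)=\sum_{j=0}^ea_jx^{p^j}\in\F_q[x]$ with $e\ge1$ and $a_e\ne0$ defines the \emph{van der Geer--van der Vlugt curve}
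\[
C_R\colon y^p+y=xR(x).
\]
Its smooth compactification $\overline C_R$ has genus $g=p^e(p-1)/2$, and its Jacobian $J_R$ is supersingular. The $L$-polynomial has been studied in \cite{BP,GV,ITT0,TT}. The following formula for it is due to Ito, Takeuchi and Tsushima \cite{ITT}.

Let $F(x)=\sum_{j=0}^e\beta_jx^{p^j}\in\F_q[x]$ with $\beta_0\beta_e\neq0$. Put $F^*(x):=\sum_j(\beta_jx)^{p^{-j}}$ and $U:=\ker(F^*\colon\F\to\F)$. We call $(F,t)$ an \emph{admissible pair over $\F_q$} if $t\in\F_q$ and $1\in U\subset\F_q$. For such a pair, put
\[
R_{F,t}(x):=\sum_{j<l}(\beta_j\beta_l)^{p^{-j}}x^{p^{l-j}}+\Bigl(F^*(t)^2+\sum_{j<l}\beta_j^{p^{-j}}\beta_l^{p^{-l}}\Bigr)x .
\]
Then $R=R_{F,t}$ satisfies $R+R^*=F^*F$, and every $R$ is of this form over a finite extension of $\F_q$. Write $i=\sqrt{-1}$, and let $W_2$ denote the Witt vectors of length two, so that $W_2(\F_2)=\Z/4\Z$. Set
\[
\pi:=-1-i,\qquad Q_q(x):=i^{\Tr_{q/2}(x,0)},\qquad \psi_q(x):=(-1)^{\Tr_{q/2}(x)}=Q_q(x)^2 .
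\]
For $R=R_{F,t}$, the main theorem \cite[Theorem 1.1]{ITT} states that
\begin{equation}\label{ITTformula}
L(\overline C_R/\F_q,T)=\prod_{v\in U}(1-\tau_vT)^{p-1},\qquad \tau_v=Q_q(t+v)^{-1}\pi^n .
\end{equation}

By Tate's theorem, \eqref{ITTformula} amounts to a description of the isogeny class of $J_R$. Over $\F$ this class depends only on $g$, although the curves have moduli. In this article we refine \eqref{ITTformula} to a description of the isomorphism class.

Earlier results on the integral structure concern the first level of the divisible group, or special members of the family. For $p=2$, Elkin and Pries \cite{EP} showed that $J_R[2]$ over $\F$ depends only on $g$. In odd characteristic, the ranks of the powers of the Cartier operator are computed in \cite{ATV}. Crystalline cohomology and Mordell--Weil lattices for Hermitian curves and for $y^2+y=x^{2^e+1}$ were studied by Dummigan, Elkies and Gross \cite{D,E,G}. Booher \cite{B} gives an algorithm for computing the Dieudonn\'e module of an individual curve.

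\subsection{An Explicit Formula for the Dieudonn\'e Module}

Let $\W_q$ be the ring of Witt vectors of $\F_q$, and put $O_q:=\W_q[i]$. Let $[\,\cdot\,]$ be the Teichm\"uller lift, and let $\sigma$ be the Frobenius automorphism, with $\sigma(i)=i$. We write $M(B)$ for the covariant Dieudonn\'e module of an abelian variety $B$. Its operators are $\bV$ and $\bF=2\bV^{-1}$. Over $\F_q$, the Frobenius endomorphism acts as $\bV^n$.

Define $c_m(X)\in\Q(i)(X)$ and, for $w\in\F$, a $2$-adic number $\Gamma(w)$ by
\begin{gather}
\sum_{m\ge0}c_m(X)T^m=\Bigl(1-\frac{4T}{1-4X}\Bigr)^{-3/4}\Bigl(1+\frac{2iT}{1+2iX}\Bigr)^{-1/2},\notag\\
\Gamma(w):=\lim_{j\to\infty}\frac{2\,c_{2^{j-1}-1}([w^{2^{-j}}])}{c_{2^j-1}([w^{2^{-j}}])}.\label{Gamma}
\end{gather}
We will see that the limit exists and agrees with its $j$-th term modulo $\pi^{j+1}$. Consider the elliptic curves
\[
E_w\colon z^2+z=u^3+u^2+w(u^2+u),\qquad E:=E_0 .
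\]
Given an admissible pair, choose an $\F_2$-subspace $U'$ with $U=\F_2\oplus U'$. Put $I:=\F_p^\times\times U$ and $I':=\F_p^\times\times U'$, so that $|I'|=g$. For $a,c\in\F_q$, define a function on $I$ by
\[
\chi_{a,c}(b,v):=Q_q(ab)\,\psi_q\bigl((t+v)ab+cb^2\bigr).
\]

\begin{theorem}\label{main}
Let $(F,t)$ be an admissible pair over $\F_q$, and let $R=R_{F,t}$.
\begin{enumerate}
\item For $w\in\F_q$, we have $M(E_w)=O_q$ with $\bV=\Gamma(w)\sigma^{-1}$, and
\[
\prod_{j=0}^{n-1}\Gamma(w^{2^j})=Q_q(w)^{-1}\pi^n .
\]
\item There is a purely inseparable $\F_q$-isogeny
$f\colon J_R\to\prod_{(b,v)\in I'}E_{t+v}$
of degree $(p^{e+1}/4)^g$.
\item The isogeny $f$ identifies $M(J_R)$ with the $\W_q$-submodule of $O_q^{I'}$ spanned by the functions
\[
(b,v)\longmapsto\chi_{a,c}(b,v)\,[b^{2^{-j}}]\prod_{l=0}^{j-1}\Gamma\bigl((t+v)^{2^{-l}}\bigr)\qquad(a,c\in\F_q,\ 0\le j<r).
\]
\end{enumerate}
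\end{theorem}

Since $f$ is purely inseparable, the lattice in (iii) determines $J_R$ up to $\F_q$-isomorphism. Forgetting the lattice gives back \eqref{ITTformula}: on the factor $(b,v)$, the operator $\bV^n$ is multiplication by $\tau_v$, whose eigenvalues over $\W_q$ are $\tau_v$ and $\overline{\tau}_v=\tau_{v+1}$. Our proof does not use \eqref{ITTformula}. Curves with no admissible pair over $\F_q$ are treated by descent in Proposition~\ref{descent}.

Part (i) is an analogue of the Gross--Koblitz formula \cite{GK}. The idea of reading off Frobenius from a limit of expansion coefficients is taken from Katz's treatment of that formula \cite{K}.

\subsection{Tate Modules and Class Groups}

Let $\Pi_j(X)\in\Z[X]$ be the product of $X-\alpha$ over the distinct Frobenius eigenvalues $\alpha$ of $J_R$ of multiplicity at least $j$.

\begin{theorem}\label{tate}
For every $R$ and every odd prime $\ell$, we have
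$T_\ell J_R\cong\bigoplus_{j\ge1}\Z_\ell[X]/(\Pi_j)$,
where $X$ acts as Frobenius. Consequently,
\[
J_R(\F_q)\cong\bigoplus_{j\ge1}\Z/\Pi_j(1)\Z .
\]
\end{theorem}

For example, $y^2+y=x^9$ over $\F_2$ has $\Pi_1=X^6+8$ and $\Pi_2=X^2+2$, so its class group is $\Z/9\Z\oplus\Z/3\Z$. The isogenous product of simple abelian varieties has group $(\Z/3\Z)^3$. Supersingular abelian varieties isogenous to a power of a simple one were treated by Zhu \cite{Z}.

\subsection{The Case $p=2$}

In this subsection we work over $\F$. Let $\W$ be its ring of Witt vectors, and put $O:=\W[i]$. For $p=2$, the function $\Gamma$ can be replaced by an elementary one.

\begin{theorem}\label{closed}
Let $p=2$ and $R=R_{F,t}$. Then $M(J_{R,\F})$ is isomorphic to the $O$-span of the additive characters in $O^{U'}$, with
\[
(\bV\varphi)(v)=\bigl(i+(1,v,v^3,v^7,\dots)\bigr)\,\sigma^{-1}(\varphi(v)).
\]
Here $(1,v,v^3,v^7,\dots)$ is a Witt vector.
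\end{theorem}

The next theorem shows that for $p=2$ the Dieudonn\'e module is a complete invariant. It is in the spirit of Ogus's crystalline periods of supersingular K3 surfaces \cite{O}, and the proof recovers an analogue of his characteristic subspace.

\begin{theorem}\label{torelli}
Let $p=2$. Then $\overline C_R\cong\overline C_{R'}$ over $\F$ if and only if $J_R[2^\infty]\cong J_{R'}[2^\infty]$ over $\F$, with no condition on polarizations.

For any $p$, if there is an isomorphism $J_R[2^\infty]\cong J_{R'}[2^\infty]$ over $\F$ commuting with the translations $y\mapsto y+c$ for $c\in\F_p$, then $R'(x)=dR(dx)+ax$ for some $d\in\F^\times$ and $a\in\F$.
\end{theorem}

For $p>2$, we do not know whether the coefficient $a_0$ can be recovered, or whether the action of $\F_p$ can be dropped.

Finally, regard $\Hom(J_{R,\F},E_\F)$ as a Hermitian $\Z[i]$-lattice, in which a map $\overline C_R\to E$ has norm twice its degree. The \emph{Barnes--Wall lattice} of $\Z$-rank $2^{e+1}$ is
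\[
\BW_e:=\BW_1^{\otimes e},\qquad \BW_1:=\{(a,b)\in\Z[i]^2\mid a\equiv b \bmod\pi\}.
\]
It has minimal norm $2^e$ and $\prod_{j=1}^{e+1}(2^j+2)$ minimal vectors, which span it \cite{CS,Fo}.

\begin{theorem}\label{BW}
Let $p=2$. Compose the components of the isogenies in Theorem~\ref{main}, for all pairs $(F,t)$ over $\F$ with $R=R_{F,t}$, with the isomorphisms $E_{t+v}\to E$ in \eqref{transl}.
\begin{enumerate}
\item The resulting maps are exactly the minimal vectors of a sublattice $L\cong\BW_e$ of $2$-power index in $\Hom(J_{R,\F},E_\F)$.
\item Fix one pair and a basis $v_1=1,v_2,\dots,v_e$ of $U$. Choose $s_K\in\F$ for $K\subset\{1,\dots,e\}$ with
\[
s_\emptyset=1,\qquad s_K^2+s_K=\sum_{j\in K}v_js_{K\setminus\{j\}} .
\]
Then $L=\Hom(J_{R,\F},E_\F)$ if and only if the $s_K$ are linearly independent over $\F_2$.
\item For every $e$, equality holds on a dense open set of polynomials $R$.
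\end{enumerate}
\end{theorem}

Barnes--Wall lattices of rank at most $16$ already occur in the work of Elkies and Gross \cite{E,G} on $y^2+y=x^{2^e+1}$.

\subsection*{Organization}
Section~\ref{sec:gamma} treats the curves $E_w$ and the function $\Gamma$. Theorem~\ref{main} is proved in Section~\ref{sec:main}, and Theorem~\ref{tate} in Section~\ref{sec:tate}. Section~\ref{sec:two} contains the proofs of the last three theorems.

\subsection*{Notation}
We write $\oplus,\ominus$ for the group law of $W_2$, and $\bu^{(m)}$ for the coordinatewise $m$-th power. Put $o:=(0,0)\in C_R$. For $b\in\F_p^\times$, let $\delta_b$ be the automorphism $(x,y)\mapsto(bx,b^2y)$ of $C_R$.

The $\F_p$-space $V_R:=\ker(R+R^*)\subset\F$ has dimension $2e$. Let $H$ be the group of automorphisms of $C_{R,\F}$ covering the translations $x\mapsto x+a$ with $a\in V_R$. Each of them adds to $y$ a polynomial in $x$. The group $H$ is a central extension of $V_R$ by $\F_p$, and its commutator is a nondegenerate $\F_p$-bilinear symplectic form $\omega$ \cite[\S2.2]{ITT0}. Every Lagrangian subspace of $V_R$ is $\ker F$ for a pair $(F,t)$ over $\F$ with $R=R_{F,t}$. This follows from \cite[Corollary 2.10]{ITT} and the surjectivity of $F^*$.

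\section{Lang Torsors and the Function $\Gamma$}\label{sec:gamma}

We first recall what we need from Cartier theory \cite{H,Zi}. Let $B$ be a supersingular abelian variety over a perfect field $k$ of characteristic $2$. An \emph{arc} is a point $\gamma\in B(k[[T]])$ with $\gamma(0)=0$. The module $M(B)$ is the group of $2$-typical arcs, with
\[
(\bV\gamma)(T)=\gamma(T^2),\qquad([a]\gamma)(T)=\gamma(aT).
\]
Every arc has a functorial \emph{typical part} with the same tangent vector. Taking it is additive, commutes with the two operations above, and kills $\gamma(T^m)$ for odd $m>1$. The module $M(B)$ is free of rank $2\dim B$, and $M(B)/\bV M(B)=\Lie B$. An isogeny of degree $2^d$ induces an injection of colength $d$. An element of $\Hom(B,B')[1/2]$ is a homomorphism if and only if it maps $M(B)$ into $M(B')$.

Let $\wp(\bu):=\bu^{(2)}\ominus\bu$ on $W_2$. Since $\wp(u,z)=(u^2+u,\,z^2+z+u^2+u^3)$, the affine part of $E_w$ is
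\[
E_w^\circ=\{\bu\mid\wp(\bu)=(\rho,w\rho)\},\qquad\rho:=u^2+u .
\]
We let $i$ act by $\bu\mapsto\bu\oplus(1,0)$. Then $i^2=-1$ on $E_w$, and $\rho\colon E_w^\circ\to\A^1$ is an \'etale Galois covering with group $\langle i\rangle$. Each of the four points $P\in E^\circ(\F)$ with $\rho(P)=w$ gives an isomorphism
\begin{equation}\label{transl}
E_{w,\F}\to E_\F,\qquad\bu\mapsto\bu\oplus P ,
\end{equation}
which commutes with $i$ and adds $w$ to $\rho$.

Let $w\in\F_q$. Let $\bu(T)\in E_w^\circ(\F_q[[T]])$ be the point with $\rho=T$ and $\bu(0)=(0,0)$, and let $\gamma_w$ be the typical part of $\bu(T)-\bu(0)$. The $O_q$-module $M(E_w)$ is free of rank one, and $\bV M(E_w)$ is its submodule of colength one. As $\gamma_w$ has nonzero tangent vector, it is a generator. We use it to identify $M(E_w)$ with $O_q$.

\begin{proposition}\label{propGamma}
The limit \eqref{Gamma} exists, it agrees with its $j$-th term modulo $\pi^{j+1}$, and Theorem~\ref{main}\textup{(i)} holds. Moreover,
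\begin{equation}\label{Gamma3}
\Gamma(w)\equiv\pi+2[w^{1/2}]\pmod{\pi^3}.
\end{equation}
\end{proposition}

\begin{proof}
The Frobenius endomorphism of $E/\F_2$ commutes with $i$, and $|E(\F_2)|=5$. Hence it is $-1\pm i$. The tangent line at $P_0=(0,0)$ passes through $iP_0=(1,0)$, so $iP_0=-2P_0$. Since Frobenius fixes $P_0$, it equals $\pi$.

We lift $(E,i)$ to $\Z_2[i]$ by
\[
\mathcal E\colon z^2+(i-1)uz+z=i(u^3-u^2),\qquad(u,z)\mapsto(1-u,\,iz-u).
\]
Put $X:=u-u^2$, $Y:=2z+(i-1)u+1$ and $Y_1:=(1-2u)Y$. Then
\[
Y^2=(1-2u)(1+2iX),\qquad Y_1^4=(1-4X)^3(1+2iX)^2 .
\]
The automorphism multiplies the invariant differential $du/Y=dX/Y_1$ by $i$. Thus the formal group of $\mathcal E$ is a Lubin--Tate group for $\pi$. It has a coordinate in which $\int dX/Y_1=\sum_{l\ge0}T^{2^l}/\pi^l$ \cite[\S8]{H}. This coordinate defines a typical arc $\gamma_*$ over $\F_2$, and
\begin{equation}\label{ME}
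M(E_\F)=O\gamma_*,\qquad\bV=\pi\sigma^{-1}.
\end{equation}

Let $\gamma$ be an arc of $E_\F$ with typical part $s\gamma_*$, and let $\sum d_mT^m$ be the logarithm of a lift of $\gamma$ to $O$. We claim that
\begin{equation}\label{coef}
\sigma^js\equiv\pi^jd_{2^j}\pmod{\pi^{j+1}}.
\end{equation}
Changing the lift changes the logarithm by an element of $\pi O[[T]]$, so we may use any lift. Write $\gamma=\sum_{m\ge1}\gamma_*(\alpha_mT^m)$ and lift $\alpha_m$ to $[\alpha_m]$. Then
$s=\sum_l\pi^l\sigma^{-l}[\alpha_{2^l}]$ and $d_{2^j}=\sum_{l\le j}\pi^{l-j}\sigma^{j-l}[\alpha_{2^l}]$, which proves \eqref{coef}.

Let $s(P)\gamma_*$ be the image of $\gamma_w$ under \eqref{transl}. It is the typical part of $P(T)-P$, where $P(0)=P$ and $\rho(P(T))=w+T$. Hence
\[
s(P)\in O^\times,\qquad s(iP)=is(P),\qquad s(P^{(2)})=\sigma s(P).
\]
By \eqref{ME}, we have $\bV\gamma_w=\Gamma'\gamma_w$ with $\Gamma':=\pi\,\sigma^{-1}(s(P))/s(P)$. Lift $P(T)$ to the point $\widetilde P(T)$ with $X=[w]+T$, and put $y_1:=Y_1(\widetilde P(0))$. The pullback of $dX/Y_1$ is $y_1^{-1}\sum c_m([w])T^m\,dT$. So \eqref{coef} gives
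\begin{equation}\label{sP}
\sigma^js(P)\equiv(\pi/2)^j\,y_1^{-1}c_{2^j-1}([w])\pmod{\pi^{j+1}}.
\end{equation}
Divide the congruence for $j-1$ by the one for $j$, multiply by $\pi$, and apply $\sigma^{-j}$. We find that $\Gamma'$ agrees with the $j$-th term of \eqref{Gamma} modulo $\pi^{j+1}$. Thus $\Gamma'=\Gamma(w)$, and $\sigma\Gamma(w)=\Gamma(w^2)$.

Since $\wp(P)=(w,0)$, we have $P^{(q)}=P\oplus\Tr_{q/2}(w,0)$. Therefore $\sigma^ns(P)=Q_q(w)s(P)$, and the product of the $\sigma^j\Gamma(w)$ for $0\le j<n$ telescopes to $Q_q(w)^{-1}\pi^n$.

Finally, let $P=(u,z)$. We have $y_1\equiv1+\pi[u]\bmod 2$ and $c_1([w])\equiv3-i-2[w]\bmod4$. As $u+w=u^2$, formula \eqref{sP} for $j=1$ shows that $s(P)$ is congruent modulo $2$ to $1+\pi[u]$ times an element of $\Z_2[i]^\times$. This gives \eqref{Gamma3}, because $u+u^{1/2}=w^{1/2}$.
\end{proof}

\section{Computation of Dieudonn\'e Modules}\label{sec:main}

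In this section $(F,t)$ is an admissible pair over $\F_q$, and $R=R_{F,t}$.

\subsection{Maps to Elliptic Curves}

The following lemma is a geometric form of the decomposition of sheaves in \cite[\S4.2]{ITT}. Elliptic quotients of $C_R$ also appear in \cite{ITT0}.

\begin{lemma}\label{maps}
\begin{enumerate}
\item For $(b,v)\in I$, there is a unique morphism $f_{b,v}\colon C_R\to E_{t+v}^\circ$ with $\rho\circ f_{b,v}=bF(x)$ and $f_{b,v}(o)=(0,0)$. It is defined over $\F_q$ and has degree $p^{e+1}/4$.
\item The covering $F(x)\colon C_R\to\A^1$ is Galois over $\F_q$. Its group is $A:=\{\chi_{a,c}\mid a,c\in\F_q\}$, acting so that $f_{b,v}\circ\chi=\chi(b,v)f_{b,v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\sim$ for congruence modulo $\wp W_2(\F_q[C_R])$, and put $w=t+v$. As in \cite[Lemma 4.6]{ITT}, the equality $F^*(1)=0$ gives
\begin{align*}
(F(x),0)&=\bigoplus_j(\beta_jx^{p^j},0)\oplus\Bigl(0,\sum_{j<l}\beta_j\beta_lx^{p^j+p^l}\Bigr)\\
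&\sim\bigoplus_j(\beta_j^{p^{-j}}x,0)\oplus\Bigl(0,\sum_{j<l}(\beta_j\beta_l)^{p^{-j}}x^{1+p^{l-j}}\Bigr)=(0,xR_{F,0}(x)).
\end{align*}
Also $(0,wF(x))\sim(0,F^*(w)x)\sim(0,F^*(t)^2x^2)$. Adding these, we get
\[
(F(x),wF(x))\sim(0,y^p+y)\sim0 .
\]
So $\wp(\bu)=(F(x),wF(x))$ has a solution, unique up to $W_2(\F_2)$. Exactly one solution vanishes at $o$. This is $f_{1,v}$, and $f_{b,v}=f_{1,v}\circ\delta_b$. The degree follows from $\deg\rho=4$.

(ii) Let $\widetilde C$ be the curve $\bu^{(q)}\ominus\bu=(T,0)$, that is, $z^q+z=u^{q+1}+u^2$ with $T=u^q+u$. It is a connected Galois covering of the $T$-line with group $W_2(\F_q)$. Using the multiplication of $W_2$, put
\[
g_{b,v}(\bu):=\bigoplus_{j=0}^{n-1}\bigl((b,b^2w^2)\cdot\bu\bigr)^{(2^j)}\oplus(0,bwT).
\]
Then $\wp(g_{b,v})=(bT,wbT)$, so $g_{b,v}$ maps $\widetilde C$ to $E_w^\circ$. It sends $(0,0)$ to $(0,0)$. Since $(b,b^2w^2)\cdot(a,c)=(ab,\,cb^2+a^2b^2w^2)$, we have
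\[
g_{b,v}(\bu\oplus(a,c))=\chi_{a,c}(b,v)\,g_{b,v}(\bu).
\]
Form the fibre product of the coverings $b^{-1}\rho\colon E_{t+v}^\circ\to\A^1$ for $(b,v)\in I$, and let $C'$ be its connected component through the origin. Both $\widetilde C$ and $C_R$ map onto $C'$. By the last formula, $C'$ is the quotient of $\widetilde C$ by the kernel of $(a,c)\mapsto\chi_{a,c}$. So it is Galois with group $A$.

The map $\chi\mapsto\chi(1,\cdot)/\chi(1,0)$ sends $A$ onto the character group of $U$, and its kernel contains the $p$ functions $\chi_{0,c}$. Hence $|A|\ge p^{e+1}$, which is the degree of $C_R\to\A^1$. Therefore $C_R\to C'$ is an isomorphism.
\end{proof}

We use the same letter $f_{b,v}$ for the induced homomorphism $J_R\to E_{t+v}$, and put $f:=(f_{b,v})_{(b,v)\in I'}$.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
The characters $\chi\mapsto\chi(b,v)$ of $A$, for $(b,v)\in I$, are distinct: taking $a=0$ recovers $b$, and then taking $c=0$ recovers $v$. Moreover $\chi(b,v+1)=\chi(b,v)^{-1}$. So $A$ acts on the Tate module of the factor $(b,v)$ through the characters indexed by $(b,v)$ and $(b,v+1)$. The homomorphism $f_{b,v}f_{b',v'}^\vee$ is $A$-equivariant, hence zero for distinct indices in $I'$. For equal indices it is the degree of $f_{b,v}$. Thus $ff^\vee=p^{e+1}/4$, and $f$ is an isogeny of the stated degree. It is purely inseparable because the $E_w$ are supersingular.
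\end{proof}

\subsection{Calculation of the Lattice}

The automorphisms $\delta_b$ normalize $A$, so $\F_p^\times$ acts on $A$-coinvariants.

\begin{lemma}\label{multfree}
Each character of $\F_p^\times$ occurs at most once in $H^0(\overline C_{R,\F},\Omega^1)_A$.
\end{lemma}

\begin{proof}
Put $n_j:=(p-1-j)p^{e-1}$. The functions $x,y$ have poles of orders $p,p^e+1$ at infinity, and $dx$ has divisor $(2g-2)\infty$. So the forms $x^ly^jdx$ with $0\le j\le p-2$ and $0\le l<n_j$ are a basis of the regular differentials. The form $\omega_j:=x^{n_j-1}y^jdx$ satisfies $\delta_b^*\omega_j=b^j\omega_j$. It therefore suffices to show, by induction on $j$, that the class of each basis element $x^ly^jdx$ lies in the span of $\omega_0,\dots,\omega_j$.

We use the following consequence of the Vandermonde determinant. Let $G\subset\F$ be a finite additive group, acting on polynomials by translation, and let $0<m<|G|$. Then some element of the augmentation ideal of $\F[G]$ acts on polynomials of degree less than $|G|$ as the $m$-th Hasse derivative.

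Let $2^\nu$ be the exact power of $2$ dividing $j+1$, and put $N:=n_{j+2^\nu}$. Then $\binom{j+2^\nu}{2^\nu}$ is odd. For $l<N$, the form $x^ly^jdx$ is thus a Hasse derivative in $y$ of the regular form $x^ly^{j+2^\nu}dx$. Taking $G=\F_p$, we see that its class is zero.

The number $B:=n_j-N=2^\nu p^{e-1}$ is a power of $2$ dividing $N$. Hence, modulo the forms already treated, $A$ acts on the forms $x^Nh(x)y^jdx$ with $\deg h<B$ by translating $h$. The Hasse derivatives of $x^{B-1}$ are all the monomials of lower degree. Taking $G=\ker F$, which has order $p^e>B$, completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iii)}]
Let $\bx(T)\in C_R(\F_q[[T]])$ be the point with $\bx(0)=o$ and $F(x)=T$. Let $m\in M:=M(J_R)$ be the typical part of the divisor class $\bx(T)-o$. By Lemma~\ref{maps},
\[
f_{b,v}(\chi m)=\chi(b,v)[b]\,\gamma_{t+v}\qquad(\chi\in A).
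\]
So the functions in (iii) are the images of the elements $\bV^j\chi m$ with $j<r$. We must show that these span $M$, and we may extend scalars to $\F$.

Suppose first that $p=2$. The restrictions of the $\chi_{a,c}$ to $U'$ include the characters of $U'$ up to powers of $i$. Restriction is injective on $A$, and $|A|=4g$. So they are all the products of a power of $i$ and a character. Their $\W$-span is the $O$-span of the characters. The character table of $U'$ has determinant $\pm g^{g/2}$, so this span has colength $(e-1)g$ in $O^{U'}$. By (ii), $M$ has the same colength, and we are done.

Now let $p>2$. The tangent vector of $\chi m$ is the evaluation of differentials at $\chi(o)$. There are $p^{e+1}>2g-2$ such points, so these vectors span $\Lie J_R=M/\bV M$. Hence
\[
\overline M:=(M/2M)_A
\]
has a basis $m,\bV m,\dots,\bV^{d-1}m$ for some $d$, with $\bV^dm=0$. By Nakayama's lemma for the local ring $\W[A]$, it suffices to prove $d\le r$.

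The Hodge filtration and the principal polarization identify $\bV M/2M$ equivariantly with $H^0(\Omega^1)$. The operator $\bV$ gives a semilinear bijection from $\overline M/\bF\overline M$ to $(\bV M/2M)_A$, and the latter maps onto $\bV\overline M$. By Lemma~\ref{multfree}, both $\overline M/\bF\overline M$ and $\bV\overline M$ are multiplicity free under $\F_p^\times$.

We have $\delta_bm=[b]m$. So $\delta_b$ acts on $\bV^jm$ by $b^{2^{-j}}$, and on $\bF m$ by $b^2$. Looking at $\bV\overline M$, we get $d\le r+1$. Suppose that $d=r+1$. Since $m$ and $\bV^rm$ have the same character, $\bF\overline M\ne0$. As $\bF\bV=\bV\bF=0$ on $\overline M$, it follows that $\bF m$ is a nonzero multiple of $\bV^rm$. Then $b^2=b$ for all $b\in\F_p^\times$, which contradicts $p>2$.
\end{proof}

\section{Tate Modules and Class Groups}\label{sec:tate}

In this section $R\in\F_q[x]$ is arbitrary, and $\Fr$ is the Frobenius endomorphism of $J_R$.

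\begin{lemma}\label{invfac}
Let $\varphi$ be an endomorphism of a finite free $\Z_\ell$-module $\mathcal T$. Let $\Pi_1,\Pi_2,\dots$ be its invariant factors over $\Q_\ell$, with $\Pi_{j+1}\mid\Pi_j$. Assume that the centralizers of $\varphi$ over $\Q_\ell$ and over $\F_\ell$ have the same dimension. Then $\mathcal T\cong\bigoplus_j\Z_\ell[X]/(\Pi_j)$.
\end{lemma}

\begin{proof}
Let $N$ be the rank, and put $D_j:=\deg(\Pi_1\cdots\Pi_j)$. Define $D_j'$ in the same way over $\F_\ell$. Over either field, this number is the largest dimension of a submodule generated by $j$ elements. Lifting generators gives $D_j'\le D_j$. The centralizer over $\Q_\ell$ has dimension
\[
\sum_j(2j-1)\deg\Pi_j=N+2\sum_{j\ge1}(N-D_j),
\]
and similarly over $\F_\ell$. Hence $D_j'=D_j$ for all $j$.

Put $B:=\Z_\ell[X]/(\Pi_1)$. Lift a generator of a largest cyclic summand of $\mathcal T/\ell\mathcal T$. As $D'_1=D_1$, it generates a saturated submodule isomorphic to $B$. Since $B\cong\Hom(B,\Z_\ell)$ as a $B$-module, we have $\Hom_B(-,B)\cong\Hom_{\Z_\ell}(-,\Z_\ell)$. So this submodule is a direct summand over $B$. The invariant factors of a complement again have the same degrees over both fields, and we conclude by induction.
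\end{proof}

\begin{proof}[Proof of Theorem~\ref{tate}]
Decompose $T_\ell J_R=\bigoplus_\psi T_\psi$ under the centre $\F_p$ of $H$. The trivial character does not occur. The $\delta_b$ commute with $\Fr$ and permute the other summands transitively. So these are isomorphic Frobenius modules of rank $p^e$.

Choose a lift $h_a\in H$ of each $a\in V_R$. For $a\ne0$, the operator $h_a$ on $T_\psi$ is conjugate to $-h_a$, so it has trace zero. Hence
\begin{equation}\label{orth}
\Tr(h_ah_{a'}^{-1}\mid T_\psi)=\begin{cases}p^e&(a=a'),\\0&(a\neq a').\end{cases}
\end{equation}
As $\ell$ is odd, the $h_a$ are a $\Z_\ell$-basis of $\End(T_\psi)$. Conjugation by $\Fr$ permutes this basis up to sign. Thus the cokernel of $h\mapsto\Fr h\Fr^{-1}-h$ is a sum, over the orbits, of copies of $\Z_\ell$ and of $\Z_\ell/2\Z_\ell=0$. It is torsion free, so this map has the same rank over $\Q_\ell$ and over $\F_\ell$. Lemma~\ref{invfac} therefore applies to $T_\psi$. Since $\Fr$ is semisimple over $\Q_\ell$, the invariant factors of $T_\ell J_R\cong T_\psi^{\oplus(p-1)}$ are the polynomials $\Pi_j$ of the theorem. This proves the first assertion.

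The $\ell$-part of $J_R(\F_q)$ is the cokernel of $\Fr-1$ on $T_\ell J_R$. By supersingularity, $|J_R(\F_q)|=\prod_j\Pi_j(1)$ is odd. The second assertion follows.
\end{proof}

We can now remove the rationality assumption from Theorem~\ref{main}. Choose a pair with $R=R_{F,t}$ over a finite extension of $\F_q$. Embed $M(J_{R,\F})$ in $O^I$ by all the $f_{b,v}$. Its image is spanned by the functions of Theorem~\ref{main}(iii) for that extension. Put $f_{b,P}:=f_{b,v}\oplus P$ for $\rho(P)=t+v$.

\begin{proposition}\label{descent}
An element $h\in H$ above $a\in V_R$ acts on $M(J_{R,\F})\subset O^I$ by
\[
(h\varphi)(b,v)=\frac{s(P')}{s(P)}\,\varphi(b,v+bF(a)),
\]
where $\rho(P)=t+v$, $P'=f_{b,P}(h(o))$, and $s$ is given by \eqref{sP}. Let $N_h$ be the number of $\bx\in C_R(\F)$ with $\bx^{(q)}=h(\bx)$. Then
\[
\Fr=p^{-e-1}\sum_{h\in H}(q-N_h)h,\qquad M(J_R)=\{\varphi\in M(J_{R,\F})\mid\bV^n\varphi=\Fr\varphi\}.
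\]
\end{proposition}

\begin{proof}
We have $F(a)\in U$. The maps $f_{b,P}\circ h$ and $f_{b,P'}$ have the same composite with $\rho$ and agree at $o$, so they are equal. This gives the first formula. The Lefschetz formula gives $\Tr(h^{-1}\Fr\mid T_\ell J_R)=q-N_h$. Hence the stated sum acts on $T_\psi$ as $p^{-e}\sum_a\Tr(h_a^{-1}\Fr\mid T_\psi)h_a$, which is $\Fr$ by \eqref{orth}. Finally, $\bV^n=\Fr\otimes\,\sigma^{-n}$ on $M(J_R)\otimes_{\W_q}\W$.
\end{proof}

\section{The Hyperelliptic Case}\label{sec:two}

Unless stated otherwise, $p=2$ and the base field is $\F$. Modulo elements $h^2+h$ with $h\in\F[x]$, the substitution $x\mapsto x+d$ adds $(R+R^*)(d)^2x^2$ to $xR(x)$. So the isomorphism class of $C_R$ does not depend on $a_0$.

\subsection{A Closed Formula}

\begin{proof}[Proof of Theorem~\ref{closed}]
We may assume that $t=0$ and that $(F,0)$ is admissible over $\F_q$ with $n>e$. Let $\Lambda$ be the $O$-span of the characters of $U'$. It is a local ring containing $2^{e-1}O^{U'}$. By Theorem~\ref{main} and its proof, $M(J_R)=\Lambda$ and $\bV=\Gamma\sigma^{-1}$. In particular $\Gamma\in\Lambda$, $2\in\Gamma\Lambda$ and $\Lie J_R=\Lambda/\Gamma\Lambda$.

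Since $\ker F\subset\F_q$, we can write $x^q+x=G(F(x))=F(G(x))$, where $G$ is additive of degree $q/2^e$. The map $\widetilde C\to C_R$ in Lemma~\ref{maps} has $x=G(u)$. So $\chi_{a,0}$ acts by $x\mapsto x+G(a)$. For $l<2^{e-1}$, we have
\[
\sum_{a\in\F_q^\times}a^{-1/2}G(a)^l=\sum_{a\in\F_q}a^{q/2-1}G(a)^l=0,
\]
because the last summand has degree less than $q-1$. Hence
\[
\Theta:=\sum_{a\in\F_q^\times}[a^{-1/2}]\chi_{a,0}
\]
kills all regular differentials $x^ldx$. Therefore $\Theta\in\Gamma\Lambda$.

We compute $\Theta$ modulo $2\Lambda$. Put $Y_l(v):=2[v^{2^{-l}}]$. Let $K$ be a nonempty proper subset of $\{1,\dots,n\}$, and put $\nu=\sum_{l\in K}2^{-l}$. The Gauss sum $\sum_{a\ne0}[a^{-\nu}]\psi_q(a)$ is fixed by $\sigma$, so it lies in $2^{|K|}\Z_2^\times$ by Stickelberger's theorem. It follows that $Y_l\in\Lambda$, and that
\[
\sum_{a\ne0}[a^{-\nu}]\psi_q(av)\equiv\prod_{l\in K}Y_l\pmod{2\Lambda}.
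\]
This also holds for $K=\emptyset$, where the left side is $-1$ modulo $qO^{U'}$. Now $Q_q(a)\equiv1+\pi\sum_{l=1}^n[a^{2^{-l}}]\bmod2$, and $2^{-1}-2^{-l}=2^{-2}+\dots+2^{-l}$. Thus
\[
\Theta\equiv Y_1+\pi Z,\qquad Z:=1+Y_2+Y_2Y_3+\dots+Y_2\cdots Y_n .
\]
Since $Y_l^2=2Y_{l-1}$, we have $Z^2\equiv1$. Hence
\[
\Theta Z\equiv\pi+Y_1Z\equiv1+i+\sum_{l\ge1}2^l[v^{1-2^{-l}}]=:\Gamma_0(v),
\]
and $\Gamma_0(v)=i+(1,v,v^3,\dots)$.

So $\Gamma_0/\Gamma\in\Lambda$. Its value at $0$ is a unit, so it lies in $\Lambda^\times$. Lang's theorem, applied by successive approximation, gives $\lambda\in\Lambda^\times$ with $\Gamma_0/\Gamma=\sigma^{-1}(\lambda)/\lambda$. Multiplication by $\lambda$ is the required isomorphism.
\end{proof}

\subsection{A Canonical Lattice}

Put $\cM:=M(J_R)\otimes_\W O$ and $\phi:=\pi^{-1}\bV$. Define
\[
S_j:=\pi^{-j}\cM\cap\pi^{j-e}\phi^e\cM,\qquad S:=\sum_{j=0}^eS_j,\qquad\overline S:=S/\pi S,
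\]
and let $\overline S_j$ be the image of $S_j$ in $\overline S$. These objects depend only on the Dieudonn\'e module. We compute them using a pair $(F,t)$.

The maps $f_{1,v}$ for $v\in U$ extend to an $O$-linear map $\cM\to O^U$. By Theorem~\ref{main}, its image is the $O$-span $\cA$ of the characters of $U$. It is injective, since both modules have rank $2^e$. We identify $\cM=\cA$. Then $m=1$, and
\[
\phi=\vartheta\sigma^{-1},\qquad\vartheta(v):=\Gamma(t+v)/\pi .
\]
From $2\cM\subset\bV\cM\subset\cM$, we get
\begin{equation}\label{theta}
\pi\vartheta\in\cA,\qquad\pi\vartheta^{-1}\in\cA .
\end{equation}

Let $v_1,\dots,v_e$ be a basis of $U$, and let $\eta_j\colon U\to\{0,\pi\}$ be $\pi$ times the $j$-th coordinate. For $K\subset\{1,\dots,e\}$, put
\[
\eta_K:=\prod_{j\in K}\eta_j,\qquad\vartheta_K:=\prod_{l\in K}\sigma^{1-l}(\vartheta),\qquad\cB:=\bigoplus_KO\eta_K .
\]
Then $\cB$ is a ring with $\cB/\pi\cB=\F[\eta_1,\dots,\eta_e]/(\eta_1^2,\dots,\eta_e^2)$. The basic characters are $1-(2/\pi)\eta_j$, so $\cA=\bigoplus_K\pi^{|K|}O\eta_K$.

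\begin{proposition}\label{canon}
We have $S=\cB=\phi S$ and $\overline S=\bigoplus_j\overline S_j$. The $\vartheta_K$ with $|K|=j$ give a basis of $\overline S_j$. The image of $\vartheta$ in $\overline S$ is $\bar\vartheta=1+\sum_jv_j^{1/2}\eta_j$.
\end{proposition}

\begin{proof}
By \eqref{theta}, the coefficient of $\eta_K$ in $\vartheta$ is divisible by $\pi$ if $|K|\ge2$. The other coefficients are given by \eqref{Gamma3}. So $\vartheta\in\cB^\times$, with the stated reduction. The Moore matrix $(v_j^{2^{-l}})_{1\le j,l\le e}$ is invertible. Hence the $\vartheta_K$ are a basis of $\cB/\pi\cB$, and so of $\cB$.

By \eqref{theta}, we have $\pi^{|K|}\vartheta_K\in\cA$ and $\pi^{e-|K|}\vartheta_K\in\vartheta_{\{1,\dots,e\}}\cA=\phi^e\cA$. Comparing colengths in $\cB$, we see that these elements are bases of $\cA$ and $\phi^e\cA$. Thus $S_j$ has the basis $\pi^{|\,|K|-j\,|}\vartheta_K$, and all the assertions follow.
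\end{proof}

Put $V_\F:=\F\otimes_{\F_2}V_R$, with $\phi$ acting as $\sigma^{-1}\otimes1$. Let $\kappa_j\colon V_\F\to\F$ be the linear extension of $a\mapsto a^{2^j}$. Then $\kappa_j(\phi y)^2=\kappa_{j+1}(y)$. By the Moore determinant, any $2e$ consecutive $\kappa_j$ are a basis of the dual space. Put
\[
N:=\bigcap_{j=0}^{e-1}\ker\kappa_j .
\]

\begin{lemma}\label{cliff}
\begin{enumerate}
\item For $h\in H$, the operator $(h-1)/\pi$ preserves $S$. The reductions of these operators and the identity span a subspace $\cV\subset\End(\overline S)$ with $\cV/\F=V_\F$, compatibly with $\phi$. The powers of $\cV$ filter $\End(\overline S)$, with associated graded algebra $\bigwedge V_\F$.
\item For the grading induced by that of $\overline S$, we have $\cV=\cV_{-1}\oplus\F\oplus\cV_1$.
\item If $e\ge2$, the images of $\cV_{-1}$ and $\cV_1$ in $V_\F$ are $N$ and $\phi^eN$.
\end{enumerate}
\end{lemma}

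\begin{proof}
(i) Every vector of $V_R$ lies in a Lagrangian. Since $S$ does not depend on $(F,t)$, we may thus assume that $h\in A$. Then $h$ is multiplication by a power of $i$ times a character, and this function lies in $1+\pi\cB$.

Let $D(h)$ be the reduction of $(h-1)/\pi$. It commutes with $\phi$. We have $D(hh')=D(h)+D(h')$ and $D(-1)=0$, so $D$ extends linearly to $V_\F$. From $h^2=\pm1$ and $hh'=\pm h'h$, we see that $D(y)^2$ is a scalar and that $[D(y),D(y')]=\omega(y,y')$. These are the relations of the Clifford algebra of a nondegenerate quadratic form. That algebra is simple of dimension $4^e$, so it is isomorphic to $\End(\overline S)$. This proves (i).

(ii) Let $\Fil_j:=\overline S_0\oplus\dots\oplus\overline S_j$, which is the image of $S\cap\pi^{-j}\cM$. As $H$ preserves $\cM$, we have $\cV\Fil_j\subset\Fil_{j+1}$. The space $\cV$ contains multiplication by each $\eta_l$, so $\Fil_j=\cV^j\overline S_0$. Applying $\phi^e$, we also get $\overline S_{e-j}\oplus\dots\oplus\overline S_e=\cV^j\overline S_e$. Hence elements of $\cV$ have components only in degrees $-1,0,1$.

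Let $\cV_{-1}$ be the annihilator of $\overline S_0=\F m$ in $\cV$. It has dimension $(2e+1)-(e+1)=e$. Commutators in $\cV$ are scalars, so $\cV_{-1}$ maps $\Fil_j$ into $\Fil_{j-1}$. Thus it has degree $-1$. In the same way, the annihilator $\cV_1=\phi^e\cV_{-1}\phi^{-e}$ of $\overline S_e$ has degree $1$. Counting dimensions gives (ii).

(iii) Let $0\le j\le e-2$. Pairing with the regular differential $x^{2^j}dF(x)$ defines a linear form $\ell_j\colon\cM\to\Lie J_R\to\F$. It kills $\pi\cM$ and $\bV\cM$, and $\ell_j(hm)=a^{2^j}$ for $h\in H$ above $a$. This is additive in $a$, so $\ell_j$ kills $(h-1)(h'-1)\cM$ for $h,h'\in A$. The basis $\pi^{|K|}\eta_K$ shows that these submodules and $\pi\cM$ span a module containing $\cM\cap\pi^2S$. Hence $s\mapsto\ell_j(\pi s)$ is a well-defined linear form on $\Fil_1$. It kills $m$ and $\phi m$, and sends $D(y)m$ to $\kappa_j(y)$.

Let $N_1$ be the image of $\cV_{-1}$. The previous paragraph gives $\kappa_j(N_1)=0$. Next suppose that $y\in\cV$ kills $\phi m=\bar\vartheta m$. Since $\bar\vartheta\in\cV$, the vector $\bar\vartheta ym$ is a multiple of $m$. Since $\bar\vartheta^2=1$, the vector $ym$ is a multiple of $\phi m$. Therefore $\kappa_j(\phi N_1)=0$, that is, $\kappa_{j+1}(N_1)=0$. So $N_1\subset N$, and both spaces have dimension $e$.
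\end{proof}

\subsection{The Torelli Theorem}

An isomorphism of Dieudonn\'e modules is not assumed to respect $H$ or $\cV$. We get around this by recovering $V_\F$ as a representation of an algebraic group.

\begin{proof}[Proof of Theorem~\ref{torelli}]
Let $p=2$, and suppose that $M(J_R)\cong M(J_{R'})$. We show that $R'(x)=dR(dx)+ax$ for some $d,a$. This implies $C_R\cong C_{R'}$. The case $e=1$ is trivial, so let $e\ge2$.

Identify the two graded spaces $\overline S$, together with $\phi$. The grading defines a torus $\mu(\mathbb G_m)\subset\mathrm{GL}(\overline S)$. Let $G$ be the group generated by its conjugates under all powers of $\phi$. It is a connected algebraic group normalized by $\phi$. By Lemma~\ref{cliff}, it acts by conjugation on $V_\F$, and on the corresponding space $V_\F'$ for $R'$.

We claim that these two representations have the same composition factors. Since $G$ is connected, it suffices to compare the weights of a maximal torus. The weights are symmetric under negation, because $\omega$ is invariant. Restrict to a cocharacter that separates zero and all the weights of both representations, and let $m_j$ be the multiplicity of $j\in\Z$ in $V_\F$. By Lemma~\ref{cliff}(i), the character of $\End(\overline S)$ is
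\[
2^{m_0}\prod_{j>0}\bigl(X^{-j}(1+X^j)^2\bigr)^{m_j}.
\]
The orders of vanishing at primitive $2j$-th roots of unity determine the $m_j$ by descending induction. The same formula holds for $V_\F'$, which proves the claim.

Next, $V_\F$ has no proper nonzero subspace stable under both $G$ and $\phi$. Indeed, such a subspace is spanned by an $\F_2$-subspace of $V_R$, say of dimension $k$. It is stable under $\mu$, so it is the sum of its intersections with $N$ and $\phi^eN$. By the Moore determinant, each intersection has dimension $\max(0,k-e)$. Hence $k=0$ or $k=2e$.

Applying this to the socles, we see that $V_\F$ and $V'_\F$ are semisimple, so $\Hom_G(V_\F,V_\F')\ne0$. Conjugation by $\phi$ is a semilinear bijection of this space, and therefore has a nonzero fixed vector. Its kernel is stable under $G$ and $\phi$, hence zero. We obtain an $\F_2$-linear isomorphism $V_R\to V_{R'}$ carrying $N$ to its counterpart $N'$. Now $N+\phi^{e-1}N=\ker\kappa_0$, and $\kappa_0$ is the inclusion of $V_R$ in $\F$. So this isomorphism is multiplication by a scalar.

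After rescaling $x$, we may thus assume that $V_R=V_{R'}$. Then $R'+R'^*=\alpha(R+R^*)$ for some $\alpha\in\F^\times$. Comparing the coefficients of $x^{2^j}$ and $x^{2^{-j}}$ for $j\ge1$, we get $a_j'=\alpha a_j$, and $\alpha^{2^j}=\alpha$ whenever $a_j\ne0$. Hence $R'(x)=dR(dx)+ax$ with $d=\alpha^{1/2}$. The converse implication is clear.

Now let $p$ be arbitrary. The quotient of $C_R$ by $\ker\Tr_{p/2}\subset\F_p$ is the curve $y^2+y=xR(x)$. The quotient map is separable, so it is surjective on the Lie algebras of the Jacobians, and hence on Dieudonn\'e modules. The module of the quotient is therefore the image of $M(J_R)$ under the averaging projector of $\ker\Tr_{p/2}$. An equivariant isomorphism preserves this image, and the case $p=2$ applies.
\end{proof}

\subsection{Barnes--Wall Lattices}

\begin{proof}[Proof of Theorem~\ref{BW}]
Put $\mathcal H:=\Hom(J_R,E)$. It has rank $2^e$ over $\Z[i]$. By \eqref{ME}, each $\varphi\in\mathcal H[1/2]$ gives an $O$-linear form on $\cM[1/2]$ with $\varphi\phi=\sigma^{-1}\varphi$. It lies in $\mathcal H$ if and only if $\varphi(\cM)\subset O$. Define
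\[
L:=\{\varphi\in\mathcal H\mid\varphi(S)\subset O\}.
\]
Since $\pi^eS\subset\cM\subset S$, this has $2$-power index in $\mathcal H$. By Lemma~\ref{cliff}(i), it is stable under composition with all the $(h-1)/\pi$.

(i) Fix $(F,t)$, and choose a symplectic basis of $V_R$ whose first half spans $\ker F$. Lift it to $H$, and multiply by powers of $i$ to get unitary involutions $\mathsf Z_1,\dots,\mathsf Z_e,\mathsf X_1,\dots,\mathsf X_e$ of $L\otimes\Q$. Their commutation relations identify $L\otimes\Q$ with $(\Q(i)^2)^{\otimes e}$, where $\mathsf Z_l$ and $\mathsf X_l$ act on the $l$-th factor by
\[
\mathsf Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\mathsf X=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
By Schur's lemma, the Hermitian form is a multiple of the standard one.

The operators $(\mathsf Z-1)/\pi$ and $(\mathsf X-1)/\pi$ preserve $\BW_1$. In the basis $(1,1),(0,\pi)$, they reduce modulo $\pi$ to the two elementary nilpotent matrices. So they generate $\End(\BW_1)$ at $\pi$. They also do so at odd primes, since $1,\mathsf X,\mathsf Z,\mathsf X\mathsf Z$ are a basis there. Thus $L$ is stable under $\End(\BW_e)$. As $\Z[i]$ is principal, $L$ is a scalar multiple of $\BW_e$.

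The map $f_{1,P}$ acts on $S\subset O^U$ as $s(P)$ times evaluation at $v$. So it lies in $L\setminus\pi L$. Its degree is a power of $2$, so it is primitive in $L$. It is also a common eigenvector of the $\mathsf Z_l$. The primitive common eigenvectors in $\BW_e$ have norm $2^e$, and $2\deg f_{1,P}=2^e$. Hence $L$ is isometric to $\BW_e$, and $f_{1,P}$ is a minimal vector.

The map $f_{1,P}$ determines both $F$ and $P$. There are $\prod_{j=1}^e(2^j+1)$ Lagrangians, and each gives $2^{e+2}$ points $P$. The product of these numbers is $\prod_{j=1}^{e+1}(2^j+2)$, so we have found all the minimal vectors.

(ii) Put $\bar s:=\sum_Ks_K\eta_K\in\overline S^\times$. The equations for the $s_K$ say that $\sigma\bar s=(1+\sum_jv_j\eta_j)\bar s$. Equivalently, $\sigma^{-1}\bar s=\bar\vartheta\bar s$. So multiplication by $\bar s$ turns $\phi$ into $\sigma^{-1}$. The linear forms $\varphi\colon\overline S\to\F$ with $\varphi\phi=\sigma^{-1}\varphi$ therefore send $y$ to the $\F_2$-linear combinations of the coefficients of $\bar sy$. The space $L/\pi L$ injects into the space of these forms, and both have dimension $2^e$. So they are equal.

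Now $L\ne\mathcal H$ if and only if some $\varphi\in L\setminus\pi L$ maps $\cM$ into $\pi O$. The image of $\cM$ in $\overline S$ is spanned by $1$. So this happens if and only if a nontrivial $\F_2$-linear combination of the $s_K$ vanishes.

(iii) Regard $v_2,\dots,v_e$ as variables. Two solutions $\bar s$ differ by a unit of $\F_2[\eta_1,\dots,\eta_e]/(\eta_j^2)$. Hence the product $\Delta$ of all nontrivial $\F_2$-linear combinations of the $s_K$ is independent of the solution. It is integral and separable over $\F_2[v_2,\dots,v_e]$, so it is a polynomial. We show that $\Delta\ne0$.

Specialize $v_j=\xi^{d_j}$, where $\xi$ is a variable, $d_1=0$, and $d_j=C^j$ for $j\ge2$ with $C$ a large integer. Extend the degree valuation to an algebraic closure of $\F_2(\xi)$. We have $s_{\{1\}}\in\F_4\setminus\F_2$. For $K=\{j_1>j_2>\cdots\}$ not contained in $\{1\}$, induction and the rearrangement inequality give
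\[
s_K^2=v_{j_1}s_{K\setminus\{j_1\}}+(\text{terms of lower degree}),\qquad\deg s_K=\sum_l2^{-l}d_{j_l}.
\]
For large $C$, these degrees are distinct as $K$ runs over the sets not containing $1$. For such $K$, the ratio $s_{K\cup\{1\}}/s_K$ has degree zero and residue in $\F_4\setminus\F_2$. So the $s_K$ are linearly independent over $\F_2$, and $\Delta\neq0$.

The space $U$ determines $F^*$ up to a scalar. Thus a polynomial $R$ with $L\neq\mathcal H$ is determined by a zero of $\Delta$, this scalar, and $a_0$. Such $R$ lie in a subset of dimension at most $e$ of the $(e+1)$-dimensional space of all $R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATV}
G.~B.~Almeida Filho, S.~Tafazolian and S.~C.~Vieira,
\textit{$a$-Numbers, higher Cartier ranks and maximality of van der Geer--van der Vlugt curves}, arXiv:2610.17476.

\bibitem{BP}
R.~Blache and T.~Pierre,
\textit{Zeta functions of quadratic Artin--Schreier curves in characteristic two},
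Acta Arith.\ \textbf{207} (2023), 39--56.

\bibitem{B}
J.~Booher,
\textit{Computing crystalline cohomology and $p$-divisible groups for curves over finite fields}, arXiv:2601.14006.

\bibitem{CS}
J.~H.~Conway and N.~J.~A.~Sloane,
\textit{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{D}
N.~Dummigan,
\textit{The determinants of certain Mordell--Weil lattices},
Amer.\ J.\ Math.\ \textbf{117} (1995), 1409--1429.

\bibitem{E}
N.~D.~Elkies,
\textit{Mordell--Weil lattices in characteristic $2$. I. Construction and first properties},
Internat.\ Math.\ Res.\ Notices (1994), No.~8, 343--361.

\bibitem{EP}
A.~Elkin and R.~Pries,
\textit{Ekedahl--Oort strata of hyperelliptic curves in characteristic $2$},
Algebra Number Theory \textbf{7} (2013), 507--532.

\bibitem{Fo}
G.~D.~Forney, Jr.,
\textit{Coset codes. II. Binary lattices and related codes},
IEEE Trans.\ Inform.\ Theory \textbf{34} (1988), 1152--1187.

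\bibitem{GV}
G.~van der Geer and M.~van der Vlugt,
\textit{Reed--Muller codes and supersingular curves. I},
Compositio Math.\ \textbf{84} (1992), 333--367.

\bibitem{G}
B.~H.~Gross,
\textit{Group representations and lattices},
J.\ Amer.\ Math.\ Soc.\ \textbf{3} (1990), 929--960.

\bibitem{GK}
B.~H.~Gross and N.~Koblitz,
\textit{Gauss sums and the $p$-adic $\Gamma$-function},
Ann.\ of Math.\ \textbf{109} (1979), 569--581.

\bibitem{H}
M.~Hazewinkel,
\textit{Formal Groups and Applications}, Academic Press, 1978.

\bibitem{ITT0}
T.~Ito, D.~Takeuchi and T.~Tsushima,
\textit{The $L$-polynomials of van der Geer--van der Vlugt curves in characteristic $2$},
J.\ Lond.\ Math.\ Soc.\ \textbf{113} (2026), Article ID e70523.

\bibitem{ITT}
T.~Ito, D.~Takeuchi and T.~Tsushima,
\textit{Factorization of additive polynomials and van der Geer--van der Vlugt curves in characteristic $2$}, arXiv:2605.16729.

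\bibitem{K}
N.~M.~Katz,
\textit{Crystalline cohomology, Dieudonn\'e modules, and Jacobi sums},
in \textit{Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979)}, Springer, 1981, 165--246.

\bibitem{O}
A.~Ogus,
\textit{Supersingular K3 crystals},
Ast\'erisque \textbf{64} (1979), 3--86.

\bibitem{TT}
D.~Takeuchi and T.~Tsushima,
\textit{Gauss sums and van der Geer--van der Vlugt curves},
Bull.\ Lond.\ Math.\ Soc.\ \textbf{56} (2024), 602--623.

\bibitem{Z}
H.~J.~Zhu,
\textit{Group structures of elementary supersingular abelian varieties over finite fields},
J.\ Number Theory \textbf{81} (2000), 292--309.

\bibitem{Zi}
T.~Zink,
\textit{Cartiertheorie kommutativer formaler Gruppen}, Teubner, 1984.

\end{thebibliography}
\end{document}
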